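# A short proof of the Bandiera–Schätz discretization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandiera and Schätz proved that the homotopy transfer projection from differential forms on $[0,1]$ to Whitney forms is the logarithm of Chen's iterated integrals, that it is a $C_\infty$ morphism, and that it computes the Magnus expansion. We give a short, self-contained proof. Iterated integration annihilates Dupont's homotopy, and this sums the perturbation series in two lines. The same two lines, applied to the symmetrized homotopy, give the $C_\infty$ property.

## 1. Known results and what is new

Cheng–Getzler, Fiorenza–Manetti and Mnëv [CG, FM, Mn] computed the transferred $C_\infty$ structure on the Whitney forms of the interval, and the transferred inclusion $\mu$, in terms of Bernoulli numbers and polynomials. Gugenheim [Gu] constructed an $A_\infty$ morphism $\lambda$ from forms to cochains by iterated integration.

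Bandiera and Schätz [BS] determined the transferred projection $P$. They write that they do not know how to obtain explicit formulas from the transfer theorems. Instead they study $\varphi=(\lambda\mu)^{-1}\lambda$ and identify it with $P$ by a uniqueness argument. Theirs is the only proof of the full theorem that I know. For $L_\infty$ algebras, the relation between the transferred projection and holonomy also appears in Getzler [Ge] and Cattaneo–Mnev [CM, §7.1].

**What is new** is the proof. It rests on the identity
$$\lambda(1-bK)=\lambda\iota\pi ,$$
in the notation of §2, where $K$ is Dupont's tensor homotopy or any of its permuted or averaged versions (Proposition 2). The identity also shows that $P$ does not depend on this choice. The two proofs compare as follows.

| Step | In [BS] | Here |
|---|---|---|
| Computing $\lambda\mu$ | Quoted Bernoulli-polynomial formula for $\mu$ | $\lambda K=0$ |
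| $\varphi=P$ | Transfer theorem, a vanishing lemma, a uniqueness lemma | The identity |
| $\varphi$ is $C_\infty$ | Chen's shuffle relation and the theory of the Eulerian idempotent, or an induction with biderivations | The identity, with $K$ averaged |
| Descent formula | Shuffle relation, a count of unshuffles, a binomial sum | One beta integral |
| Magnus recursion | Quoted Bernoulli operations and a scaling homotopy | Derivative of an exponential |
| Bernoulli operations | Input | Corollary |

The other ingredients are known, and I prove them for completeness. Lemma 1 is Gugenheim's, and its proof and the uniqueness argument condense those in [BS]. Symmetrizing a tensor homotopy is a standard device; see [Be, §5]. The beta integral is the resolvent method of Mielnik–Plebański [MP]; see also [La]. Differentiating the exponential is the classical method of Magnus [Ma].

## 2. Statement

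Let $\Omega$ be the algebra of smooth real forms on $[0,1]$, or of polynomial forms over a field $\Bbbk$ of characteristic zero. We argue with real integrals. This covers the polynomial case, because our integral identities are multilinear and have rational coefficients on monomials.

Let $C\subset\Omega$ be spanned by $1,t,dt$. Dupont's contraction consists of the inclusion $\iota$ and the following maps, where $f$ is a function and $\alpha$ a one-form:
$$\pi f=(1-t)f(0)+tf(1),\qquad \pi\alpha=\Big(\int_0^1\alpha\Big)dt,\qquad hf=0,\qquad h\alpha=\int_0^t\alpha-t\int_0^1\alpha .$$
Thus $dh+hd=1-\iota\pi$ and $h\iota=0$. (Our $h$ is the negative of the one in [BS].) The cochain algebra $C_\cup$ is $C$ with the product
$$f\cup g=\pi(fg),\qquad f\cup dt=f(0)\,dt,\qquad dt\cup f=f(1)\,dt .$$

**Bar constructions.** For $V=\Omega$ or $C$, let $TV$ be the reduced tensor coalgebra on the suspension of $V$. It is spanned by nonempty words $v_1|\cdots|v_n$, in which functions have degree $-1$ and one-forms have degree $0$. The Koszul sign rule applies throughout.

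Let $p$ be the projection onto words of length one. A coalgebra map or coderivation $F$ is determined by its *Taylor coefficients* $F_n$, the restrictions of $pF$ to words of length $n$. A coalgebra map acts by cutting a word into blocks in all possible ways and applying a Taylor coefficient to each block.

An $A_\infty$ structure is a square-zero coderivation of degree one. An $A_\infty$ morphism is a coalgebra map that is a chain map. Either is called $C_\infty$ if its Taylor coefficients vanish on $\mathrm{Sh}$, the span of the shuffle products $u\circledast v$ of nonempty words.

The $A_\infty$ structure of $\Omega$ is $Q=D+b$. Here $D$ and $b$ are the coderivations extending
$$v\mapsto-dv\qquad\text{and}\qquad v|w\mapsto(-1)^{|v|}vw,$$
with $|v|$ the form degree. The structure $Q_\cup$ of $C_\cup$ is defined likewise.

**Transfer.** Let $\iota$ and $\pi$ act on words letter by letter. On words of length $n$ put
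$$H=\sum_{i=0}^{n-1}1^{\otimes i}\otimes h\otimes(\iota\pi)^{\otimes(n-1-i)} .$$
A telescoping sum gives $DH+HD=\iota\pi-1$. The transferred projection, inclusion and structure are defined by the usual formulas [HK]:
$$P=\pi(1-bH)^{-1},\qquad \mu=(1-Hb)^{-1}\iota,\qquad M=D+Pb\iota .$$
The geometric series are finite on each word, since $b$ shortens words. As $H\iota=0$, we have $P\iota=1$ and hence $M=PQ\iota$. We use only these formulas, not the transfer theorem.

**The morphisms.** Put $\Delta_n(s)=\{0\le t_1\le\dots\le t_n\le s\}$ and
$$I(a_1dt|\cdots|a_ndt)=\int_{\Delta_n(1)}a_1(t_1)\cdots a_n(t_n),\qquad I(\varnothing)=1 .$$
Call a coalgebra map $F$ *special* if $F_n$, for $n\ge2$, vanishes on every word containing a function. Composites of special maps are special.

Let $\lambda:T\Omega\to TC$ be the special map with $\lambda_1=\pi$ and $\lambda_n(w)=I(w)\,dt$ on words of one-forms. Then $\mathrm{Exp}:=\lambda\iota$ is special, has linear part the identity, and satisfies $\mathrm{Exp}_n(dt|\cdots|dt)=dt/n!$. Such maps compose like power series. So $\mathrm{Exp}$ has a special inverse $\mathrm{Log}$, with $\mathrm{Log}_n(dt|\cdots|dt)=(-1)^{n-1}dt/n$. Define
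$$\varphi=\mathrm{Log}\circ\lambda .$$
This map is special, and $\varphi_1=\pi$.

**Notation for the formulas.** Let $\mathcal A$ be the algebra of multilinear maps from words $a_1|\cdots|a_n$ of functions ($n\ge0$) to functions of $s$, with product
$$(FG)(w)=\sum_{w=u|v}F(u)G(v).$$
A prime denotes $d/ds$. Let $A\in\mathcal A$ send a one-letter word $a$ to $a(s)$, and all other words to zero. With $\beta_s(t)=st$, define $\Phi\in\mathcal A$ by $\Phi(\varnothing)=0$ and
$$\varphi_n\big(\beta_s^*(a_1dt)|\cdots|\beta_s^*(a_ndt)\big)=\Phi(a_1|\cdots|a_n)(s)\,dt .$$
So $s=1$ gives the Taylor coefficients of $\varphi$, and $\Phi$ vanishes at $s=0$.

For coefficients $X_i$ in an associative algebra, set $F(a_1X_1|\cdots|a_nX_n)=F(a_1|\cdots|a_n)X_1\cdots X_n$. Scalar extension by a dg Lie algebra $\mathfrak g$ is obtained by taking coefficients in the enveloping algebra and symmetrizing. On forms $l_i\,dt$ with $l_i\in\Omega^0\otimes\mathfrak g$, the resulting Taylor coefficients are $\mathcal M(l_1,\dots,l_n)(s)\,dt$, where
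$$\mathcal M(l_1,\dots,l_n)=\sum_{\tau\in S_n}\pm\,\Phi(l_{\tau(1)}|\cdots|l_{\tau(n)}).$$
Here and in (f), $\pm$ is the Koszul sign of the reordering of the $l_i$.

Finally, write $B(z)=z/(e^z-1)=\sum_k B_kz^k/k!$. If $\sigma\in S_n$ has $r$ descents (indices $i$ with $\sigma(i)>\sigma(i+1)$), put
$$c_\sigma=\frac{(-1)^r}{n\binom{n-1}{r}} .$$

**Theorem** (Bandiera–Schätz).

**(a)** $P=\varphi$, $\lambda\mu=\mathrm{Exp}$ and $\varphi\mu=1$. The maps
$$\lambda:\Omega\to C_\cup,\qquad \mathrm{Exp}:(C,M)\rightleftarrows C_\cup:\mathrm{Log},\qquad \varphi:\Omega\to(C,M)$$
are $A_\infty$ quasi-isomorphisms.

**(b)** $M$ is a $C_\infty$ structure and $\varphi$ is a $C_\infty$ morphism.

**(c)** Each of these four maps is the only special $A_\infty$ morphism with its source, target and linear part.

**(d)** We have
$$\Phi(a_1|\cdots|a_n)(s)=\sum_{\sigma\in S_n}c_\sigma\int_{\Delta_n(s)}a_1(t_{\sigma(1)})\cdots a_n(t_{\sigma(n)}).$$
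In particular $\varphi_n=\lambda_nE^*$, where $E^*(v_1|\cdots|v_n)=\sum_\sigma c_\sigma\,v_{\sigma^{-1}(1)}|\cdots|v_{\sigma^{-1}(n)}$, with Koszul signs, is the adjoint of the first Eulerian idempotent.

**(e)** $\Phi$ is determined recursively by its vanishing at $s=0$ and
$$\Phi'=\sum_{k\ge0}\frac{B_k}{k!}(-\mathrm{ad}_\Phi)^kA=\sum_{k\ge0}\frac{B_k}{k!}\sum_{j=0}^k(-1)^j\binom kj\Phi^jA\,\Phi^{k-j}.$$

**(f)** For a dg Lie algebra $\mathfrak g$,
$$\mathcal M(l_1,\dots,l_n)'=\sum_{k\ge0}(-1)^k\frac{B_k}{k!}\sum\pm\,[\mathcal M(l_{J_1}),[\cdots[\mathcal M(l_{J_k}),l_j]\cdots]],\tag{1}$$
where the inner sum runs over ordered partitions $(J_1,\dots,J_k,\{j\})$ of $\{1,\dots,n\}$ into nonempty sets. Moreover,
$$\mathcal M(l_1,\dots,l_n)(s)=\frac1n\sum_{\sigma,\tau\in S_n}\pm\,c_\sigma\int_{\Delta_n(s)}[l_{\tau(1)}(t_{\sigma(1)}),[\cdots,l_{\tau(n)}(t_{\sigma(n)})]\cdots].\tag{2}$$
For $l$ of degree zero, the formal series $\omega=\sum_{n\ge1}\mathcal M(l,\dots,l)/n!$ satisfies $(e^\omega)'=e^\omega l$. Thus (1) and (2) specialize to the Magnus recursion and the Mielnik–Plebański formula.

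This contains the three main results (i)–(iii) listed in the introduction of [BS]. In the arXiv version of [BS, Theorem 3.6], the inner sum of (1) is printed over all permutations. It should run over unshuffles, as here and in agreement with the examples following that theorem.

## 3. Proof of (a), (b) and (c)

**Lemma 1.** $\lambda Q=Q_\cup\lambda$.

*Proof.* Both sides are coderivations along $\lambda$, so it suffices to compare them after applying $p$.

On a word with no function, both vanish for degree reasons. On a word with at least two functions, both vanish because $\lambda$ is special, except on $f|g$, where both equal $\pi(fg)$.

The remaining words are $u|f|v$, where $u$ and $v$ are possibly empty words of one-forms. With $[\,\cdot\,]$ denoting an indicator, the definition of $\cup$ gives
$$pQ_\cup\lambda(u|f|v)=\big([u=\varnothing]\,f(0)I(v)-[v=\varnothing]\,f(1)I(u)\big)\,dt.\tag{3}$$
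On the other side,
$$Q(u|f|v)=-u|df|v+u|fv-uf|v .$$
Here $f$ multiplies the adjacent letter, and a term is omitted if that letter is missing. Integrating over the variable of $df$ gives
$$I(u|df|v)=I(u|fv)-I(uf|v),$$
where the first term means $f(1)I(u)$ if $v$ is empty, and $I(uf|v)$ means $f(0)I(v)$ if $u$ is empty. So everything in $p\lambda Q(u|f|v)$ cancels except the endpoint terms (3). ∎

Let $N\subset T\Omega$ be spanned by the words in which some letter is a function vanishing at both endpoints. Then
$$\lambda(N)=0 .$$
Indeed, however such a word is cut, the block containing that function is killed: by $\pi$ if the block has length one, and because $\lambda$ is special otherwise. Geometrically, holonomy is invariant under gauge transformations that are trivial at the endpoints.

**Proposition 2.** *Let $K:T\Omega\to N$ be any length-preserving linear map with $DK+KD=\iota\pi-1$. Then $\varphi=\pi(1-bK)^{-1}$.*

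*Proof.* We have $\lambda K=0$, so $\lambda(D+b)K=Q_\cup\lambda K=0$. Therefore
$$\lambda(1-bK)=\lambda(1+DK+KD)=\lambda\iota\pi=\mathrm{Exp}\circ\pi .$$
Compose with $\mathrm{Log}$ on the left and $(1-bK)^{-1}$ on the right. ∎

**Proof of (a).** Every function $h\alpha$ vanishes at $0$ and $1$, so $H$ takes values in $N$. Proposition 2 gives $P=\varphi$.

From $\mu=\iota+Hb\mu$ and $\lambda H=0$ we get $\lambda\mu=\mathrm{Exp}$, and so $\varphi\mu=1$. Finally,
$$M=PQ\iota=\mathrm{Log}\,\lambda\,Q\,\iota=\mathrm{Log}\;Q_\cup\,\mathrm{Exp}.\tag{4}$$
Hence $M$ is an $A_\infty$ structure, and $\mathrm{Exp}$, $\mathrm{Log}$ and $\varphi$ are $A_\infty$ morphisms, as is $\lambda$. Their linear parts are $1$ or $\pi$, which are quasi-isomorphisms. ∎

**Proof of (b).** Permutations of letters commute with $D$, $\iota$ and $\pi$, and they preserve $N$. So Proposition 2 also applies to the average $\bar H$, given on words of length $n$ by $\frac1{n!}\sum_{\sigma\in S_n}\sigma H\sigma^{-1}$. Thus
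$$\varphi=\sum_{j\ge0}\pi(b\bar H)^j,\qquad M=\varphi(D+b)\iota .$$

Every factor on the right preserves $\mathrm{Sh}$. In length $n$, the space $\mathrm{Sh}$ is a sum of images of elements of the group algebra of $S_n$, so it is preserved by the equivariant maps $\bar H$, $D$, $\iota$ and $\pi$. For $b$ we have
$$b(u\circledast v)=bu\circledast v\pm u\circledast bv,$$
because $\Omega$ is graded commutative: the terms multiplying a letter of $u$ with a letter of $v$ cancel in pairs.

So $\varphi$ and $M$ preserve $\mathrm{Sh}$. Since $p(\mathrm{Sh})=0$, their Taylor coefficients vanish on it. ∎

**Proof of (c).** Let $F$ and $G$ be two such morphisms, and suppose $F_j=G_j$ for $j<n$, where $n\ge2$. The chain map $F-G$ vanishes on words of length less than $n$ and equals $F_n-G_n$ on words of length $n$.

It kills $f|\alpha_2|\cdots|\alpha_n$, because $F$ and $G$ are special. So it kills the differential of this word, which for one-forms $\alpha_i$ is $-df|\alpha_2|\cdots|\alpha_n$ plus shorter words. Every one-form in $\Omega$ or $C$ is exact there, so $F_n=G_n$. ∎

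## 4. Proof of (d), (e) and (f)

Define $U\in\mathcal A$ by $U(\varnothing)=1$ and
$$U(a_1|\cdots|a_n)(s)=\int_{\Delta_n(s)}a_1(t_1)\cdots a_n(t_n).$$
The definition $\varphi=\mathrm{Log}\circ\lambda$ and the fundamental theorem of calculus say, respectively, that
$$\Phi=\log U=\sum_{j\ge0}\frac{(-1)^j}{j+1}(U-1)^{j+1},\qquad U'=UA .$$
All series here are finite on each word.

**Proof of (d).** On the cube $[0,s]^n$, let $\theta_i$ be the indicator of $x_i<x_{i+1}$. Cut $a_1|\cdots|a_n$ at a set of positions $S\subset\{1,\dots,n-1\}$ and multiply the values of $U$ on the blocks. The result is the integral of $a_1(x_1)\cdots a_n(x_n)$ against $\prod_{i\notin S}\theta_i$. Hence $\Phi(a_1|\cdots|a_n)(s)$ is the integral of the same function against
$$\sum_S\frac{(-1)^{|S|}}{|S|+1}\prod_{i\notin S}\theta_i=\int_0^1\prod_{i=1}^{n-1}(\theta_i-z)\,dz .$$
Up to a null set, the cube is the disjoint union of the simplices $x_i=t_{\sigma(i)}$, $t_1<\dots<t_n$. On such a simplex, $\theta_i=0$ exactly at the $r$ descents of $\sigma$. The last integral is then
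$$\int_0^1(-z)^r(1-z)^{n-1-r}dz=(-1)^r\frac{r!\,(n-1-r)!}{n!}=c_\sigma .$$
This proves the formula. Reordering the factors at $s=1$ gives $\varphi_n=\lambda_nE^*$ on words of one-forms. On other words, both sides vanish for $n\ge2$ and equal $\pi$ for $n=1$. ∎

**Proof of (e).** For commuting variables $x,y$,
$$\sum_{i,j\ge0}\frac{x^iy^j}{(i+j+1)!}=\frac{e^y-e^x}{y-x}=\frac{e^x}{B(y-x)}.\tag{5}$$
Take $x$ and $y$ to be left and right multiplication by $\Phi$. By the Leibniz rule, the operator (5) sends $\Phi'$ to $(e^\Phi)'=UA=e^xA$. Hence $\Phi'=B(y-x)A$, and $y-x=-\mathrm{ad}_\Phi$. ∎

**Proof of (f).** By multilinearity, take $l_i=a_iX_i$. We may assume that the $X_i$ are free associative generators of degree zero, since a multilinear identity among these holds, with Koszul signs, in every graded algebra.

For $F\in\mathcal A$ and $J\subset\{1,\dots,n\}$, let $F_J$ be the sum of $F(l_{j_1}|\cdots|l_{j_m})$ over all orderings of $J$. Then
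$$(FG)_J=\sum_{J=J'\sqcup J''}F_{J'}G_{J''},\qquad\text{so}\qquad [F,G]_J=\sum_{J=J'\sqcup J''}[F_{J'},G_{J''}].$$
Since $\Phi_J=\mathcal M(l_J)$, part (e) gives (1). By induction, $\mathcal M(l_1,\dots,l_n)$ is a multilinear Lie polynomial in the $X_i$.

Such a polynomial is unchanged when each monomial $X_{i_1}\cdots X_{i_n}$ is replaced by $\frac1n[X_{i_1},[\cdots,X_{i_n}]\cdots]$. This is the Dynkin–Specht–Wever lemma, and here is a proof. Fix $j$. By the Jacobi identity, the polynomial is a combination of right-nested brackets ending in $X_j$. Each of these has exactly one monomial ending in $X_j$, obtained by erasing its brackets. So bracketing just the monomials that end in $X_j$ recovers the polynomial. Now average over $j$.

Applying this replacement to the symmetrization of (d) gives (2).

Finally, the map $F\mapsto\sum_{n\ge0}F(l^{\otimes n})$ is multiplicative and commutes with $d/ds$. It sends $\Phi$ to $\omega$ and $A$ to $l$. So it turns $(e^\Phi)'=e^\Phi A$ into $(e^\omega)'=e^\omega l$. ∎

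The last step works for coefficients in any associative algebra. It holds order by order in $l$, and hence exactly for pronilpotent coefficients.

## 5. The Bernoulli operations

We have not used the explicit form of $M$. To confirm that $(C,M)$ is the algebra written down in [BS, Theorem 1.1], we read it off from (4).

The map $pM=p\varphi Q\iota$ vanishes on words of one-forms for degree reasons. As in Lemma 1, it vanishes on words with at least two functions, except that $pM(f|g)=\pi(fg)$. For $f\in C^0$, write
$$pM(dt^{\otimes i}|f|dt^{\otimes j})=m_{ij}\,dt,\qquad m(x,y)=\sum_{i,j\ge0} m_{ij}x^iy^j .$$
Evaluate $p\,\mathrm{Exp}\,M=p\,Q_\cup\mathrm{Exp}$ on these words. Since $M$ is a coderivation, the left side has generating function $m(x,y)$ times the series (5). The right side is given by (3). Hence
$$\frac{e^y-e^x}{y-x}\,m(x,y)=f(0)e^y-f(1)e^x .$$
For $f=1$ we get $m=y-x$, so $1$ is a strict unit. For $f=t$ we get $m=-B(y-x)$, that is,
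$$M_{n+1}(dt^{\otimes i}|t|dt^{\otimes(n-i)})=(-1)^{i+1}\binom ni\frac{B_n}{n!}\,dt .$$
These are the operations of [CG, FM, Mn].
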